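\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{{\bf G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\scr}{s_{cr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Affine Denominators, Transfer Operators\\
and the Phase Transition of Generalized Farey Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Degli Esposti,
Isola and Knauf on the phase transition of the spin chains lying between
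the tent map and the Farey map. The free energy and the magnetization are
read off from one sequence of numbers, and the Farey case follows from one
identity for its generating function. No polymer expansion, Bessel kernel
or induced map is needed. The convexity of the critical line is obtained
from a Rayleigh quotient.
\end{abstract}

\noindent
{\bf Key words:} Farey map, transfer operators, spin chains, critical line

\tableofcontents

\section{Introduction}

For $0\le r<2$ and $\rho:=2-r$, the M\"obius transformations
\[
\Phi_0(x)=\frac{x}{\rho+rx},\qquad \Phi_1(x)=1-\Phi_0(x)
\]
are the inverse branches of a map of the unit interval, introduced in
\cite{GI}. It is the {\em tent map} for $r=0$ and the {\em Farey map} for
$r=1$.

The preimages of $1/2$ form a binary tree, and the logarithms of their
denominators are the energies of a spin chain. For $r=1$ this is the chain
of Knauf \cite{Kn1}. The main result of Degli Esposti, Isola and Knauf
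\cite[Theorem 5.5]{DIK} says that the chain freezes along a convex critical
line $\scr(r)$. There the magnetization jumps from $0$ to $1$, and the
transition is of first order for $r<1$ and of second order for $r=1$.

The proof in \cite{DIK} uses an extended tree, a representation of the
transfer operator by Bessel kernels, and ferromagnetism, which is
established by a polymer expansion. The case $r=1$ is imported from earlier
papers, among them \cite{CK} and \cite{PS}. For the convexity of $\scr$ the
reader is told to differentiate twice, but the sign of the result is not
examined. We know of no later proof of the theorem, nor of the convexity.

Here these ingredients are replaced by elementary observations. The
denominators of the iterated branches are increasing affine functions, and
this gives the free energy. The magnetization is, up to $O(1/n)$, a Ces\`aro
mean of ratios of partition functions, so that ferromagnetism plays no role.
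For $r=1$, integrating the resolvent equation once describes the chain
below, at and above the critical point. From outside we use only textbook
facts: Fekete's lemma, the Schauder--Tychonoff theorem, the theory of
compact operators and of simple eigenvalues, and Karamata's theorem.

Several ideas have antecedents. The spectral argument is the usual one of
Ruelle--Perron--Frobenius type (see \cite{Ba}). The critical behaviour for
$r=1$ is known in sharper form \cite{PS,BFKP}. At the critical point itself,
generating functions and Karamata's theorem were used by Heersink \cite{He},
following \cite{KS}; we let the temperature vary in such an argument.
Self-adjointness of the Farey transfer operator goes back to \cite{Is,Pr},
and one of our correlation estimates is a two-variable FKG inequality
\cite{FKG}. Their use to prove convexity appears to be new.

The plan is the following. {\em Section} \ref{family} introduces the chain
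and its pressure, and {\em Section} \ref{farey} treats the Farey case.
{\em Section} \ref{line} is devoted to the critical line. Its last two
subsections serve only for the shape of that line. In {\em Section}
\ref{thermo} we state and prove the result, Theorem \ref{main}, and compare
its wording with that of \cite{DIK}.

\section{A one-parameter family of spin chains}\label{family}

\subsection{Partition functions}

Let $\G_k:=\{0,1\}^k$, and let $\bar\sigma$ be the configuration $\sigma$
with all spins reversed. Starting from $p_0=1$, $q_0=2$, set
\begin{equation}\label{rec}
\begin{aligned}
q_{k+1}(0,\sigma)&=q_{k+1}(1,\bar\sigma)=\rho\,q_k(\sigma)+r\,p_k(\sigma),\\
p_{k+1}(0,\sigma)&=p_k(\sigma),\qquad
p_{k+1}(1,\bar\sigma)=q_{k+1}(0,\sigma)-p_k(\sigma).
\end{aligned}
\end{equation}
In particular $q_k(\bar\sigma)=q_k(\sigma)$. At inverse temperature
$s\in\R$ the {\em canonical ensemble} on $\G_n$ has the weights
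$(q_n^c)^{-s}$, where\footnote{In \cite{DIK} $q^c_n$ is first defined by a
recursion of its own. If $\sigma$ ends in exactly $j$ zeros and
$a(\sigma):=\rho^jq^c_n(\sigma)$, that recursion reads $a(0)=\rho$,
$a(1)=2$, $a(\sigma,0)=\rho a(\sigma)$,
$a(\sigma,1)=a(\sigma)+a(\bar\sigma)$. Let
$B_0=\left(\begin{smallmatrix}1&0\\1&\rho\end{smallmatrix}\right)$,
$B_1=\left(\begin{smallmatrix}\rho&1\\0&1\end{smallmatrix}\right)$ and
$B=B_{\sigma_1}\cdots B_{\sigma_k}$. Then
$(a(\bar\sigma),a(\sigma))=(1,1)B$, while (\ref{rec}) gives
$(p_k,q_k-p_k)^T=B(1,1)^T$. So $a(\sigma,1)=q_k(\sigma)$, and the two
definitions agree.}
\[
q^c_n(0,\dots,0)=1,\qquad q^c_n(\sigma,1,0,\dots,0)=q_k(\sigma)
\quad(\sigma\in\G_k,\ 0\le k<n).
\]
Its partition function is
\[
Z^C_n(s)=1+\sum_{k=0}^{n-1}Z^G_k(s),\qquad
Z^G_k(s):=\sum_{\sigma\in\G_k}q_k(\sigma)^{-s}.
\]
We work with the transfer operator
\[
\cL f(x)\equiv\cL_sf(x):=(\rho+rx)^{-s}\big[f(\Phi_0(x))+f(\Phi_1(x))\big],
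\]
and write $\cL=\cL^{(0)}+\cL^{(1)}$ for its two terms. The operator used in
\cite{DIK} is ${\cal P}_{s/2,r}=\rho^{s/2}\cL_s$. By (\ref{rec}),
$Z^G_k=2^{-s}\cL^k1(1/2)=\frac12\cL^{k+1}1(1)$. Hence
\begin{equation}\label{Zz}
Z_n^C=1+\frac12\sum_{k=1}^nz_k,\qquad z_k:=\cL^k1(1).
\end{equation}

\subsection{The pressure}

For $w\in\G_n$ let $\Phi_w:=\Phi_{w_1}\circ\dots\circ\Phi_{w_n}$. Then
\[
\cL^nf=\sum_{w\in\G_n}\ell_w^{-s}\,f\circ\Phi_w,\qquad
\ell_\emptyset=1,\quad \ell_{wi}(x)=(\rho+rx)\,\ell_w(\Phi_i(x)).
\]
Clearly $\rho^n\le\ell_w\le2^n$ on $[0,1]$.

\begin{lemma}\label{affine}
Each $\ell_w$ is affine and nondecreasing. The value $\ell_w(1)\ge1$ is a
polynomial in $\rho$ of degree at most $n$, with nonnegative coefficients.
If $r\le1$, then $\ell_w(1)\le(n+1)\ell_w(0)$.
\end{lemma}
\pf The functions $(\rho+rx)\Phi_i(x)$ are affine, so $\ell_w$ is affine.
Its end values satisfy
\begin{equation}\label{ends}
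\ell_{wi}(0)=\rho\,\ell_w(i),\qquad \ell_{wi}(1)=\ell_w(0)+\ell_w(1).
\end{equation}
This gives the second claim, and it preserves the inequalities
$(1-r)\ell_w(1)\le\ell_w(0)\le\ell_w(1)$. For $\rho\ge1$ it increases the
ratio $\ell_w(1)/\ell_w(0)$ by at most one. \qed

\begin{proposition}\label{pressure}
The limit $P(s,r):=\lim_n\frac1n\log z_n$ exists and is continuous on
$\R\times[0,2)$. It is convex and nonincreasing in $s$, and
$P(0,r)=\log2$. Moreover:
\begin{enumerate}
\item If $r>1$, then $P(s,r)>0$ for all $s$.
\item If $r\le1$, then $P(2,r)=-\log\rho$, and $e^P$ is the spectral radius
of $\cL$ on $C[0,1]$. There is a probability measure $\nu$, symmetric under
$x\mapsto1-x$, with $\cL^*\nu=e^P\nu$.
\end{enumerate}
\end{proposition}
\pf By Lemma \ref{affine}, $z_n$ is the minimum of $\cL^n1$ if $s\ge0$ and
its maximum if $s\le0$. So $z_n$ is supermultiplicative in the first case
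and submultiplicative in the second, and Fekete's lemma gives the limit.
Since $0\le\log\ell_w(1)\le n\log2$ and
$0\le\partial_\rho\log\ell_w(1)\le n/\rho$, the functions
$\frac1n\log z_n$ are locally Lipschitz, uniformly in $n$. They are convex
and nonincreasing in $s$, and equal $\log2$ at $s=0$.

1. For $\rho<1$, appending a zero to $w$ does not change
$\ell_w(1)+\ell_w(0)/(1-\rho)$, by (\ref{ends}). So $\ell_w(1)$ is bounded
on the words containing exactly one $1$, and $z_n\ge cn$ for some $c>0$.
For $s\ge0$ supermultiplicativity gives $P\ge\frac1n\log z_n>0$ for large
$n$. For $s<0$ use monotonicity.

2. By Lemma \ref{affine}, $\cL^n1(x)/z_n$ lies between $(n+1)^{-|s|}$ and
$(n+1)^{|s|}$. This identifies the spectral radius. As
$|\Phi_i'|=\rho(\rho+rx)^{-2}$, we have $\int_0^1\cL_2^n1\,dx=\rho^{-n}$,
which gives $P(2,r)$. By the Schauder--Tychonoff theorem, the map
$\nu\mapsto\cL^*\nu/\nu(\cL1)$ has a fixed point among the probability
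measures. Its eigenvalue is $\nu(\cL^n1)^{1/n}$ for every $n$, hence $e^P$.
Every measure in the range of $\cL^*$ is symmetric. \qed

For $r\le1$ the spectral radius is the same on the bounded holomorphic
functions on the disk $\{|x-1|<1\}$, the disk used in the proof in
\cite{DIK}. Indeed both branches preserve this disk, and on it
$\ell_w(0)\le|\ell_w|\le2\ell_w(1)$.

\subsection{The leading eigenvalue}

\begin{proposition}\label{gap}
The pressure is real analytic on $\R\times[0,1)$, and $P(\cdot,1)$ is real
analytic where it is positive. In both cases $z_n\sim c\,e^{nP}$ with
$c=c(s,r)>0$.
\end{proposition}
\pf Let $\lambda:=e^P$, and let $D$ be the open disk with diameter
$(r-1,2)$. We let $\cL$ act on the space $\cal A$ of functions holomorphic
in $D$ and continuous on $\bar D$. Evaluating at $r-1$ and $2$ shows that
$\Phi_1(\bar D)\subset D$, and that $\Phi_0(\bar D)\subset D$ if $r<1$. So
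for $r<1$ the operator is compact, by Montel's theorem. For $r=1$ it is a
compact perturbation of $\cL^{(0)}$, whose powers
\begin{equation}\label{left}
(\cL^{(0)})^kf(x)=(1+kx)^{-s}f\Big(\frac{x}{1+kx}\Big)
\end{equation}
have norm at most $(1+2k)^{|s|}$. Its essential spectral radius is then at
most $1<\lambda$. In both cases the spectral radius on $\cal A$ is at least
$\lambda$, so the peripheral spectrum consists of isolated eigenvalues of
finite multiplicity. Restricting the eigenfunctions to $[0,1]$ shows that
these have modulus $\lambda$.

A nonempty closed subset of $[0,1]$ that is invariant under both branches is
all of $[0,1]$. Indeed each $\Phi_i$ shrinks a distance $u$ to at most
$u/(1+u)$, so the intervals $\Phi_w[0,1]$, $w\in\G_n$, which cover $[0,1]$,
have length at most $1/(n+1)$. In particular $\nu$ has full support.

Now let $0\ne f\in C[0,1]$ and $\cL f=\omega\lambda f$ with $|\omega|=1$.
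Then $\cL|f|\ge\lambda|f|$, and integration against $\nu$ forces equality.
So the zero set of $f$ is invariant, hence empty. Equality at the fixed
point $x=0$ of $\Phi_0$ gives $\omega=1$. As no eigenfunction has a zero,
the eigenspace is spanned by $|f|>0$, and $\nu(|f|)>0$ excludes a Jordan
block. Thus on $\cal A$ the eigenvalue $\lambda$ is algebraically simple
and strictly dominant, and $\lambda^{-n}\cL^n1\to|f|/\nu(|f|)$.

A simple, isolated, strictly dominant eigenvalue of a holomorphic family of
bounded operators persists as such and is holomorphic
\cite[Chapter VII]{Ka}. With $D$ held fixed, $\cL$ is holomorphic in $s$,
and jointly in $(s,r)$ if $r<1$. At nearby real parameters the dominant
eigenvalue is again $e^P$, by the argument just given. \qed

\section{The Farey case}\label{farey}

Here $r=1$. The word $0\dots0$ has $\ell_w(1)=n+1$, so $P(s,1)\ge0$. By
Proposition \ref{pressure}, $P(s,1)=0$ for $s\ge2$. We write $a\asymp b$
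if $a/b$ lies between two positive absolute constants.

\begin{proposition}\label{endpoint}
\begin{enumerate}
\item For $s>2$ the series $\sum z_n$ converges.
\item For $s=2$ we have $\sum_{k\le n}z_k\sim n/\log n$.
\item For $s<2$ we have $P(s,1)>0$, and
$P(2-\eta,1)\asymp\eta/\log(1/\eta)$ as $\eta\searrow0$.
\end{enumerate}
\end{proposition}
\pf By monotonicity we may assume that $s=2-\eta\in[3/2,3]$. Then
$1/2\le e^{-P}\le1$. For $1/4\le t<e^{-P}$ set
\[
G:=\sum_{n\ge0}t^n\cL^n1,\qquad g:=G(1)=\sum_{n\ge0}z_nt^n,
\]
so that $G=1+t\cL G$. Solving this equation for the left branch by means
of (\ref{left}), we get
\[
G(x)-1=\sum_{k\ge1}t^k(1+kx)^{-s}\Big[1+G\Big(1-\frac{x}{1+kx}\Big)\Big].
\]
Lemma \ref{affine} gives $y\,\ell_w(1)\le\ell_w(y)\le\ell_w(1)$, whence
$g\le G(y)\le y^{-3}g$. So the square bracket lies between $1+g$ and
$(1+g)(1+7/k)$. Moreover
\[
\int_0^1\frac{dx}{(1+kx)^s}=\frac1{(s-1)k}+O(k^{-3/2}),\qquad
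\int_0^1\frac{x\,dx}{(1+kx)^s}\le2k^{-3/2}.
\]
Therefore, uniformly in $s$ and $t$,
\[
\int_0^1G\,dx=(1+g)\Big[\frac1{s-1}\log\frac1{1-t}+O(1)\Big],\qquad
\int_0^1x\,(G-1)\,dx\asymp1+g .
\]
On the other hand $(1+x)^{-\eta}(G-1)=t\cL_2G$, and $\cL_2$ preserves
Lebesgue integrals. Integrating, we find
\[
(1-t)\int_0^1G\,dx=1+\int_0^1\big(1-(1+x)^{-\eta}\big)(G-1)\,dx .
\]
Here $1-(1+x)^{-\eta}$ is $\eta x$ times a factor $\asymp1$. Division by
$1+g$ yields
\begin{equation}\label{key}
0<(1-t)\Big[\frac1{s-1}\log\frac1{1-t}+O(1)\Big]
=\frac1{1+g}+\eta\beta,\qquad\beta\asymp1 .
\end{equation}

1. If $\eta<0$, this bounds $g$ as $t\nearrow1$.

2. If $\eta=0$, it gives $g\sim\big((1-t)\log\frac1{1-t}\big)^{-1}$. Now
apply Karamata's theorem \cite[XIII.5]{Fe}: if $z_n\ge0$ and
$\sum z_nt^n\sim\frac1{1-t}L(\frac1{1-t})$ as $t\nearrow1$, with $L$ slowly
varying, then $\sum_{k\le n}z_k\sim nL(n)$.

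3. If $\eta>0$, then $t$ cannot approach $1$ in (\ref{key}), so $P>0$. By
Proposition \ref{gap}, $g\to\infty$ as $t\nearrow e^{-P}$. Since $P\to0$ as
$\eta\searrow0$, the limit of (\ref{key}) gives $P\log(1/P)\asymp\eta$ for
small $\eta$, which is the claim. \qed

\section{The critical line}\label{line}

\subsection{Existence and analyticity}

Let $r<1$. From $\ell_w\ge\rho^n$ we get
\begin{equation}\label{slope}
\partial_sP\le-\log\rho<0 .
\end{equation}
From $\ell_w\le2^n$ we get $P(1,r)\ge0$. Convexity in $s$ between $0$ and
$2$ gives $\rho P(2/\rho,r)\le(\rho-1)\log2-\log\rho\le0$. So $P(\cdot,r)$
has a unique zero $\scr(r)$, and
\begin{equation}\label{bounds}
1\le\scr(r)\le2/\rho .
\end{equation}
It is real analytic on $[0,1)$ by the implicit function theorem.

\subsection{A Rayleigh quotient}

For $x,x'\in[0,1]$ write $\xi=1-x$ and $m=1-2x$, and likewise $\xi'$ and
$m'$.

\begin{lemma}\label{rayleigh}
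Let $s>0$ and $r<1$. For every symmetric probability measure $\nu$,
\[
R(s,r):=\log\frac{2\iint(2-2r\xi\xi')^{-s}\,d\nu\,d\nu}
{\iint(1-rmm'/\rho)^{-s}\,d\nu\,d\nu}\ \le\ P(s,r),
\]
with equality if $\cL^*\nu=e^P\nu$.
\end{lemma}
\pf The function $K(u):=(1-ru/\rho)^{-s}$ has nonnegative Taylor
coefficients. So $\langle\mu,\mu'\rangle:=\iint K(mm')\,d\mu\,d\mu'$ is a
positive semidefinite form. Replacing $x$ by $\Phi_0(x)$ turns $mm'$ into
\[
\zeta:=\frac{\rho\,\xi}{2-r\xi}\,m',\qquad\hbox{and}\qquad
(\rho+rx)(1-r\zeta/\rho)=2-2r\xi\xi' .
\]
The branch $\Phi_1$ gives $-\zeta$ instead, which amounts to reflecting
$x'$. Hence for symmetric $\mu,\mu'$ and continuous $\phi$,
\begin{equation}\label{transport}
\iint\phi(mm')K(mm')\,d(\cL^*\mu)\,d\mu'
=2\iint\phi(\zeta)\,(2-2r\xi\xi')^{-s}\,d\mu\,d\mu' .
\end{equation}
Taking $\phi=1$, we see that $\cL^*$ is self-adjoint for our form on
symmetric measures, and that $e^R=b_1/b_0$ with
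$b_n:=\langle\cL^{*n}\nu,\nu\rangle$. The Cauchy--Schwarz inequality gives
$(b_n/b_0)^2\le b_{2n}/b_0$. So $e^R\le(b_n/b_0)^{1/n}$ when $n$ is a power
of two. As $b_n\le K(1)\|\cL^n1\|_\infty$, the inequality follows. The case
of equality is clear. \qed

\subsection{Convexity}

Fix $r\in(0,1)$ and $s=\scr(r)$, and take the measure $\nu=\cL^*\nu$ of
Proposition \ref{pressure}. Set
\begin{gather*}
W:=\frac1{1-r\xi\xi'},\qquad V:=\frac1{1-r\zeta/\rho},\qquad
\chi:=\log(2-r\xi)=\log\frac{2V}{W},\\
U:=\rho\,\xi\xi'W,\qquad Y:=\frac2\rho\,\zeta V=\xi m'W,\\
\theta:=U-Y=\xi(1-r\xi')W=1-(1-\xi)W\in[0,1].
\end{gather*}
Let $\E$ be the expectation for the probability measure proportional to
$W^sd\nu\,d\nu$. It is invariant under $\xi\leftrightarrow\xi'$, and we
denote by $\theta'$ the image of $\theta$ under this exchange.

\begin{lemma}\label{signs}
We have $\E[\xi'\,|\,\xi]\ge1/2$. The covariances of $U$ and $\log W$ with
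$\theta$ are nonnegative. Those of $Y$ and $\log V$ with $\chi$ are
nonpositive.
\end{lemma}
\pf Let $\nu_\xi\propto W^s\nu$ be the law of $\xi'$ given $\xi$. For
$\xi_1<\xi_2$ the density $d\nu_{\xi_2}/d\nu_{\xi_1}$ increases with $\xi'$.
So $\nu_\xi$ increases stochastically with $\xi$, starting from
$\nu_0=\nu$, which has mean $1/2$. This is the first claim.

Two increasing functions of one random variable have nonnegative covariance
(Chebyshev). Applying this first given $\xi$, and then to the conditional
means, extends it to functions increasing in both $\xi$ and $\xi'$. The
symmetric functions $U$, $\log W$ and $\theta+\theta'$ are of this kind,
the last one because
\[
\partial_\xi(\theta+\theta')=W^2\big(1-r+r(1-\xi')^2\big).
\]
By symmetry, $\theta$ may be replaced by $(\theta+\theta')/2$ in the two
covariances. This gives the second claim.

Finally, $Y$ and $\log V$ have the form $\phi(am')$, where $\phi$ is convex
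and increasing and $a=\rho\xi/(2-r\xi)\ge0$ increases with $\xi$. The
integral $\int\phi(am')\,d\nu_\xi$ increases with $\xi$ for fixed $a$. It
also increases with $a\ge0$ for fixed $\xi$, being convex in $a$ with
initial slope $\phi'(0)\E[m'\,|\,\xi]\ge0$. So $\E[\phi(am')\,|\,\xi]$
increases with $\xi$, whereas $\chi$ is a decreasing function of $\xi$.
\qed

\begin{proposition}\label{convex}
On $(0,1)$ we have $\scr'=\scr\,\E\theta/(\rho\,\E\chi)>0$ and
$\scr''\ge0$.
\end{proposition}
\pf Put $\gamma:=\E\theta/\E\chi>0$. Keeping $\nu$ fixed, consider
\[
R(\delta):=R(s+s\gamma\delta,\ r+\rho\delta),\qquad R(0)=0 .
\]
We show that $R'(0)=0$ and $R''(0)>0$. By Lemma \ref{rayleigh} the pressure
is then positive at the neighbouring points of this line. So the graph of
$\scr$ touches the line and lies locally above it, which proves both claims.

By (\ref{transport}), the law of $mm'$ under the normalized denominator in
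Lemma \ref{rayleigh} is the law of $\zeta$ under $\E$. The logarithms of
the integrands in the numerator and denominator have the first
$\delta$-derivatives $sX$ and $sX^*$, where
\[
X:=U+\gamma\log(W/2),\qquad X^*:=Y+\gamma\log V .
\]
Their second derivatives are $s(2\gamma U+U^2)$ and $s(2\gamma Y+Y^2+2Y)$.
Since $X-\theta=X^*-\gamma\chi$, we obtain $R'(0)=0$ and
\[
R''(0)/s=s\,(\Var X-\Var X^*)
+\E\big[2\gamma\theta+\theta^2-2Y(1-\theta)\big].
\]
Taking variances in $X-\theta=X^*-\gamma\chi$ and using Lemma \ref{signs},
\begin{align*}
\Var X-\Var X^*
&=2\Cov(X,\theta)-2\gamma\Cov(X^*,\chi)+\gamma^2\Var\chi-\Var\theta\\
&\ge2C-\Var\theta,
\end{align*}
where
\[
C:=\Cov(U,\theta)-\gamma\Cov(Y,\chi)
=\E[U\theta-\gamma Y\chi]-(\E\theta)^2\ \ge0 .
\]
By (\ref{bounds}), $sC\ge C/\rho$. As $\E\theta=\E\theta'$ and
$\E[U\theta]=\E[U\theta']$, we arrive at
\begin{multline}\label{second}
R''(0)/s\ \ge\ \frac2\rho\,\E\big[U\theta'-\rho Y(1-\theta)\big]
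+\frac{2\gamma}\rho\,\E\big[\rho\theta'-Y\chi\big]\\
+\E\theta^2-\frac2\rho(\E\theta)^2-s\Var\theta .
\end{multline}
Both square brackets can be estimated pointwise. The first one equals
\[
\rho\,\xi W^2\big[\xi'^2(1-r\xi)-m'(1-\xi)\big]\ge0,
\]
because $\xi'^2\ge2\xi'-1=m'$. For the second, $0\le\chi\le1-r\xi$ gives
$\theta'\ge\xi'W\chi$, so that
\[
\rho\theta'-Y\chi\ \ge\ \chi W(\rho\xi'-\xi m')
=\chi\xi'+\chi W\big[(1-r)\xi'(1-\xi\xi')+\xi(1-\xi')^2\big]\ \ge\ \chi\xi' .
\]
By Lemma \ref{signs}, the second term of (\ref{second}) is thus at least
$\gamma\,\E\chi/\rho=\E\theta/\rho\ge\E\theta^2/\rho$. Altogether, with
(\ref{bounds}),
\[
R''(0)/s\ \ge\ \Big(1-\frac1\rho\Big)\E\theta^2
+\Big(\frac2\rho-s\Big)\Var\theta\ >\ 0 .
\]
\qed

\section{Thermodynamic formalism}\label{thermo}

\subsection{Phase transitions}

With $\langle\,\cdot\,\rangle_n$ the canonical expectation, the free energy
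and the mean magnetization are
\[
F(s,r):=\lim_{n\to\infty}\frac1n\log Z_n^C(s),\qquad
M(s,r):=\lim_{n\to\infty}M_n,\qquad
M_n:=\Big\langle\frac1n\sum_{j=1}^n(-1)^{\sigma_j}\Big\rangle_n .
\]
A transition has {\em order} $k$ if $F(\cdot,r)$ is $C^{k-1}$ but not $C^k$
there. Let $\lambda_{s,r}$ be the spectral radius of ${\cal P}_{s,r}$.

\begin{theorem}[\cite{DIK}]\label{main}
\begin{enumerate}
\item The free energy exists and is continuous on $\R\times[0,1]$.
\item For $r\in[0,1]$ the equation $\lambda_{s/2,r}=(2-r)^{s/2}$ has a
smallest positive solution $\scr(r)$. This function is continuous, strictly
increasing and convex on $[0,1]$, and real analytic on $[0,1)$, with
$\scr(0)=1$ and $\scr(1)=2$.
\item For $r\in[0,1]$ the function $F(\cdot,r)$ is real analytic away from
$\scr(r)$, positive for $s<\scr(r)$ and zero for $s\ge\scr(r)$. The
transition is of first order if $r<1$ and of second order if $r=1$.
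\item The magnetization exists for all $s\in\R$ and $r\in[0,2)$. With
$\scr(r):=\infty$ for $r>1$,
\[
M(s,r)=\begin{cases}0,&s<\scr(r),\\ 1/2,&s=\scr(r),\\ 1,&s>\scr(r).
\end{cases}
\]
\end{enumerate}
\end{theorem}
\pf
\begin{enumerate}
\item By (\ref{Zz}), $F=\max(P,0)$ for all $r\in[0,2)$. Now use Proposition
\ref{pressure}.

\item Since $\lambda_{s/2,r}=\rho^{s/2}e^{P(s,r)}$, the equation reads
$P(s,r)=0$. For $r<1$ it was solved in Section \ref{line}, and
(\ref{bounds}) gives $\scr(0)=1$. Section \ref{farey} gives $\scr(1)=2$. If
$s<2$, then $P(s,r)>0$ for $r$ near $1$, by continuity. Together with
(\ref{bounds}) this shows that $\scr(r)\to2$ as $r\nearrow1$. Proposition
\ref{convex} gives the rest.

\item We have $F=P>0$ for $s<\scr$ and $F=0$ for $s\ge\scr$, so analyticity
follows from Proposition \ref{gap}. For $r<1$ the derivative jumps at
$\scr$, by (\ref{slope}). For $r=1$, Proposition \ref{endpoint} shows that
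$F(2-\eta,1)$ is $o(\eta)$ but not $O(\eta^2)$. Thus $F(\cdot,1)$ is convex
and differentiable, hence $C^1$, but it is not $C^2$ at $s=2$.

\item In a configuration $(\sigma,1,0,\dots,0)$ with $\sigma\in\G_k$, the
last $n-k$ spins add up to $n-k-2$. The first $k$ spins average to zero,
because $q_k(\bar\sigma)=q_k(\sigma)$. Therefore
\[
M_n=\frac1{nZ_n^C}\Big(n+\sum_{k=0}^{n-1}(n-k-2)Z_k^G\Big)
=\frac1n\sum_{k=0}^{n-1}\frac{Z_k^C}{Z_n^C}+O\Big(\frac1n\Big),
\]
and the ratios in the last sum lie in $[0,1]$.

If $s<\scr$, then $Z_k^C=e^{kF+o(k)}$ with $F>0$. This includes all $r>1$,
by Proposition \ref{pressure}. For each $\varepsilon>0$ the ratios with
$k\le(1-\varepsilon)n$ tend to zero uniformly, so $M=0$.

If $s>\scr$, then $Z_n^C$ converges, because $P<0$ for $r<1$ and by
Proposition \ref{endpoint} for $r=1$. So $M=1$.

If $s=\scr$, then $Z_n^C\sim cn/2$ for $r<1$ and $Z_n^C\sim n/(2\log n)$
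for $r=1$, by Propositions \ref{gap} and \ref{endpoint}. In both cases
$M=1/2$. \qed
\end{enumerate}

\subsection{Comparison with the original statement}

\begin{remark}
The displayed definition of $F$ in \cite{DIK} has $Z^C(2s)$ in place of
$Z^C(s)$, which would put the transition at $\scr/2$. We have used the
normalization of the theorem and the examples in that paper. For $r>1$ the
equation $\lambda_{s/2,r}=(2-r)^{s/2}$ has no solution, because the spectral
radius of $\cL$ is at least $e^P>1$. This explains the convention
$\scr=\infty$. The value $M=1/2$ on the critical line is not given in
\cite{DIK}.
\end{remark}

\begin{remark}
The analyticity of $\scr$ cannot include the endpoint $r=1$, since
$\scr'(r)\to\infty$ as $r\nearrow1$. To see this we use Proposition
\ref{convex}. The function $\theta+\theta'$ increases with $\xi$ and equals
$\xi'$ at $\xi=0$, so $\E\theta\ge1/4$. Since $R$ touches $P$ from below,
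$\E\chi=-\partial_sR=-\partial_sP$. By convexity in $s$, for every
$\eta>0$,
\[
\E\chi\le P(\scr(r)-\eta,r)/\eta\ \longrightarrow\ P(2-\eta,1)/\eta
\qquad(r\nearrow1).
\]
The right side tends to zero with $\eta$, so $\E\chi\to0$.
\end{remark}

\begin{remark}
Ferromagnetism \cite[Theorem 4.5]{DIK} was not needed, but it too can be
had without polymers, by the power series method used for $r=1$ in
\cite{Kn1,Si}. Let $m_k:=1-2p_k/q_k$, $c:=r/(4-r)$ and
$\varsigma:=(-1)^{\sigma_0}$. As $m_k(\bar\sigma)=-m_k(\sigma)$, the
recursion (\ref{rec}) says that at $(\sigma_0,\sigma)$
\[
q_{k+1}=\Big(2-\frac r2\Big)(1-c\,\varsigma m_k)\,q_k,\qquad
m_{k+1}=\frac{\rho}{4-r}\cdot\frac{\varsigma+m_k}{1-c\,\varsigma m_k},
\]
with $m_0=0$ and $|c\,m_k|<1$. Functions on $\G_k$ with nonnegative Fourier
coefficients are closed under sums, products and limits. By induction $m_k$
is such a function, and so is $-\log q_k$ up to an additive constant.
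\end{remark}

\end{document}
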